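\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EX}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vol}{\mathrm{vol}^+}
\newcommand{\Tin}{\Theta^{\mathrm{in}}}
\newcommand{\Tout}{\Theta^{\mathrm{out}}}

\title{An Asymptotically Tight Generalized Lehman--Ron Theorem\\ with Applications to Flows in the Directed Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the generalized Lehman--Ron conjecture of Chakrabarty and Seshadhri (ITCS 2025) up to a lower-order term. Let $S$ and $T$ lie in two layers of the directed hypercube at distance $r$, and suppose that they can be perfectly matched by comparable pairs. Lehman and Ron (JCTA 2001) showed that $S$ is joined to $T$ by $|S|$ vertex-disjoint directed paths. The conjecture asks for $r$ such path systems, no two of which share an edge, and $r$ cannot be exceeded in general. We obtain $r-\widetilde O(r^{7/8})$ systems, and at least $\lceil r/2\rceil$ for every $r$. (The best previous bound, by Chakrabarty and Seshadhri, is two.) Our main tool is a decomposition of monotone couplings. It is proved by a fractional version of the rematching argument of Black, Kalemaj, and Raskhodnikova.

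We also settle the second conjecture of Chakrabarty and Seshadhri, which they proposed as a route to the directed Talagrand inequality. It predicts that a set with separation distance $r$ can send a flow of $\Omega(r)$ times its directed volume when edges have capacity $1$ and vertices have capacity $r^2$. We show that this is false, and that it remains false when $r^2$ is replaced by any function of $r$.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study how much flow the directed hypercube $\{0,1\}^d$ can carry when both its vertices and its edges have limited capacity. The starting point is a theorem of Lehman and Ron~\cite{LR01} on vertex-disjoint paths between two layers. It was motivated by monotonicity testing, and it later became an ingredient of the first $o(d)$-query monotonicity tester~\cite{CS16}. Chakrabarty and Seshadhri~\cite{CS25} returned to it in search of a combinatorial explanation for the directed Talagrand inequality of Khot, Minzer, and Safra~\cite{KMS18}. They made two conjectures, both saying that terminals which are farther apart are joined by proportionally more paths. We prove the first conjecture asymptotically and refute the second.

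Our approach grows out of the Boolean decomposition of Black, Kalemaj, and Raskhodnikova~\cite{BKR24}, which was designed for a different purpose, namely isoperimetry for real-valued functions. Its key idea is that two matched pairs can exchange endpoints whenever their intervals have a vertex in common. If the matching is extremal, then every available exchange yields an inequality between the pairs, and these inequalities can be summarized by a threshold that depends on the vertex. We apply this idea to fractional matchings, once for each coordinate, and use the thresholds to divide the capacity of a vertex among the pairs that compete for it.

\subsection{Edge-Disjoint Lehman--Ron Solutions}\label{sec:intro-main}

We identify points of $\{0,1\}^d$ with subsets of $[d]$, and write $x+i$ and $x-i$ for adding and removing an element. The hypercube has an edge in \emph{direction} $i$ from $x$ to $x+i$ for each $i\notin x$. All paths are directed. We write $x\preceq y$ if $x\subseteq y$, and let $[s,t]=\{x: s\preceq x\preceq t\}$. A \emph{layer} consists of all points of a given size.

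Nonempty sets $S,T$ form a \emph{matched pair at distance $r$} if $S$ lies in one layer, $T$ lies $r\geq 1$ layers above it, and there is a bijection $\phi\colon S\to T$ with $s\preceq\phi(s)$ for all $s\in S$. An \emph{LR solution} is a collection of $|S|$ vertex-disjoint paths from $S$ to $T$. The paths are not required to respect $\phi$.

\begin{theorem}[Lehman and Ron \cite{LR01}]\label{thm:lr}
Every matched pair at distance $r$ has an LR solution.
\end{theorem}

\begin{conjecture}[Conjecture 1.3 of \cite{CS25}]\label{conj:glr}
Every matched pair at distance $r$ has $r$ pairwise edge-disjoint LR solutions.
\end{conjecture}

A single pair $(s,t)$ has at most $r$ such solutions, because only $r$ edges leave $s$ inside $[s,t]$. Chakrabarty and Seshadhri proved that two solutions exist whenever $r\geq2$. We are not aware of an earlier bound that grows with $r$. We determine the number of solutions up to a factor of $1-o(1)$, uniformly in the dimension.

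\begin{theorem}[Generalized Lehman--Ron Theorem]\label{thm:main}
Every matched pair at distance $r\geq 2$ has at least
\[
\max\Big\{\lceil r/2\rceil,\ r-O\big(r^{7/8}\log^{3/8}r\big)\Big\}
\]
pairwise edge-disjoint LR solutions. The hidden constant is absolute.
\end{theorem}

We deduce Theorem~\ref{thm:main} from an isoperimetric statement. An \emph{$(S,T)$-cut} is a pair $(C,F)$, where $C$ is a set of vertices and $F$ is a set of edges, such that every path from $S$ to $T$ contains an element of $C\cup F$. Let $R_r$ be the largest real number $R$ for which
\begin{equation}\label{eq:cut}
|C|+\frac{|F|}{R}\geq|S|
\end{equation}
holds in every dimension, for every matched pair $(S,T)$ at distance $r$ and every $(S,T)$-cut $(C,F)$. Replacing each edge of $F$ by one of its endpoints and applying Theorem~\ref{thm:lr} shows that $R_r\geq1$. A single pair shows that $R_r\leq r$.

\begin{theorem}[Cut Inequality]\label{thm:cut}
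For all $r\geq2$, we have $R_r\geq (r+1)/2$ and $R_r\geq r-O(r^{7/8}\log^{3/8}r)$.
\end{theorem}

\paragraph{Coupling decomposition.}
The obvious way to route a matched pair is to send one unit along a uniformly random path from each $s$ to $\phi(s)$. This fails already for $r=2$. If $S$ consists of $n$ lower neighbors of a point $x$ and $T$ consists of $n$ upper neighbors, then $x$ receives $n/2$ units, whichever bijection is used. Each pair must therefore be told which parts of its interval are crowded. Our main tool supplies this information in the form of two numbers per coordinate.

A \emph{monotone coupling} of $\mu,\nu\colon\{0,1\}^d\to\RR_{\geq0}$ is a nonnegative function $\pi$ on pairs $s\preceq t$ with $\sum_t\pi(s,t)=\mu(s)$ and $\sum_s\pi(s,t)=\nu(t)$. We write $\mu\preceq\nu$ if one exists. The \emph{pairs of $\pi$} are those with $\pi(s,t)>0$.

\begin{theorem}[Coupling Decomposition]\label{thm:decomp}
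Suppose $\mu\preceq\nu$. There exist a monotone coupling $\pi$ of $\mu$ and $\nu$ and, for every pair $(s,t)$ of $\pi$ and every $j\in[d]$, numbers $a_j=a_j(s,t)$ and $c_j=c_j(s,t)$ in $(0,1]$ with the following properties. For $\tau\in[0,1]$ and $x\in\{0,1\}^d$, let
\[
g_j^{s,t}(\tau,x)=(1-\tau)\,a_j\,\one[x_j=s_j]+\tau\, c_j\,\one[x_j=t_j].
\]
Then, with sums ranging over the pairs of $\pi$:
\begin{enumerate}
\item $\pi(s,t)=\mu(s)\prod_j a_j=\nu(t)\prod_j c_j$ for every pair of $\pi$.
\item $\sum_{(s,t)}\prod_{j}g_j^{s,t}(\tau,x)\leq1$ for all $\tau$ and $x$.
\item $\sum_{(s,t):\,i\in t\setminus s}\ \prod_{j\neq i}g_j^{s,t}(\tau,x)\leq1$ for all $\tau$, $x$, and $i\in[d]$.
\end{enumerate}
\end{theorem}

We think of $\tau$ as time. Item~2 shares out the capacity of a vertex at each moment, and item~3 does the same for an edge. From these bounds we build a flow that meets the capacities of Conjecture~\ref{conj:glr} and delivers all but an $o(1)$ fraction of the demand.

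\paragraph{Delivering the whole demand.}
An LR solution must serve every terminal, so the coefficient of $|C|$ in \eqref{eq:cut} has to be exactly $1$. To remove the $o(1)$ loss, we examine a cut for which \eqref{eq:cut} is tight. If edges account for a noticeable part of its capacity, then the approximate flow suffices. Otherwise, we use the fact that a tight cut has at least $2|S|$ edges at the terminals. These edges are then an unusually large part of $F$, and we gain by removing one layer and applying induction on $r$. Section~\ref{sec:main} carries out this argument, using three lemmas that are proved in Sections~\ref{sec:boundary}--\ref{sec:approx}. Theorem~\ref{thm:decomp} is proved in Section~\ref{sec:decomp}.

\subsection{Consequences for Directed Isoperimetry}\label{sec:intro-apps}

\paragraph{Violated edges of bounded degree.}
Analyses of monotonicity testers look for many violated edges that form a graph of small degree~\cite{KMS18,BKR24}. (An edge $(x,y)$ is \emph{violated} by $f$ if $f(x)>f(y)$.) Theorem~\ref{thm:main} produces such a graph from violations between two layers.

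\begin{corollary}\label{cor:violated}
Let $(S,T)$ be a matched pair at distance $r$, and suppose $f\colon\{0,1\}^d\to\RR$ satisfies $f(s)>f(t)$ for all comparable $s\in S$ and $t\in T$. Then the edges violated by $f$ contain $(1-o(1))r$ pairwise disjoint matchings, each of size $|S|$.
\end{corollary}

To see this, choose one violated edge on each path of each LR solution.

\paragraph{Our counterexample to the routing conjecture.}
The second conjecture of \cite{CS25} concerns arbitrary sets $X\subseteq\{0,1\}^d$. Consider matchings that consist of pairs $x\preceq y$ with $x\in X$ and $y\notin X$. The \emph{directed volume} $\vol(X)$ is the size of a largest such matching. The \emph{separation distance} of $X$ is the minimum, over all largest matchings, of the average of $|y|-|x|$.

Suppose $X$ has separation distance $r$. With unit edge capacities, the maximum flow from $X$ to its complement is $\Omega(r\cdot\vol(X))$ \cite{CS16}. Conjecture~4.10 of \cite{CS25} states that this remains true when, in addition, all vertices have capacity $r^2$. As shown there, the conjecture would imply the robust directed Talagrand inequality. We prove that no vertex capacity depending only on $r$ is enough.

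\begin{theorem}\label{thm:counter}
For all $r_0,U\geq1$ and $\eps>0$, there exist $d$ and $X\subseteq\{0,1\}^d$ with separation distance in $[r_0,2r_0+1]$ such that, with edge capacities $1$ and vertex capacities $U$, the maximum flow from $X$ to its complement is at most $(1+\eps)\vol(X)$.
\end{theorem}

Taking $U=(2r_0+1)^2$ and letting $r_0$ grow refutes the conjecture. The proof is in Section~\ref{sec:counter}.

\subsection{Other Prior Work on Hypercube Routing and Open Questions}

Bri\"et et al.~\cite{BCGM12} showed that prescribed pairs in the directed hypercube cannot always be joined by edge-disjoint paths, so the freedom to rematch is important. Bastide et al.~\cite{BGJJ24} extended Theorem~\ref{thm:lr} in another direction, from matched pairs to families of disjoint chains.

Several of our steps adapt known ideas. Sweeping graphs and rematching are taken from \cite{BKR24}, where they are credited in part to Black, Chakrabarty, and Seshadhri~\cite{BCS18}. Building a coupling one coordinate at a time is the Knothe--Rosenblatt method. Gozlan et al.~\cite{GRST14} used it to prove displacement convexity on the hypercube, a question also studied by Ollivier and Villani~\cite{OV12}. The usual Knothe--Rosenblatt coupling need not be monotone when $\mu\preceq\nu$, and rematching is what overcomes this. Section~\ref{sec:boundary} follows \cite{CS25} in using complementary slackness and in comparing the flow on parallel edges. Section~\ref{sec:step} is inspired by transport proofs of isoperimetric inequalities (see~\cite{PG20} for graphs) and by the handicap argument of Yu and Zhao~\cite{YZ23} for the joints problem.

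We do not prove Conjecture~\ref{conj:glr} with the exact count $r$, and removing the lower-order term from Theorem~\ref{thm:main} remains open. It would also be interesting to find a true variant of the routing conjecture. Our counterexample suggests that it should involve the whole distribution of distances in the matching, rather than their average.

\section{The Generalized Lehman--Ron Theorem}\label{sec:main}

This section derives Theorems~\ref{thm:cut} and~\ref{thm:main} from three lemmas about flows.

A \emph{flow} $J$ assigns nonnegative weights to paths. Its \emph{value} is the total weight. The \emph{load} $J(x)$ of a vertex, or $J(x,y)$ of an edge, is the total weight of the paths that contain it. The flow goes \emph{from $\mu$ to $\nu$} if the paths starting at $x$ have total weight $\mu(x)$ and those ending at $x$ have total weight $\nu(x)$, for all $x$. A flow from $\mu$ to $\mu'$ and a flow from $\mu'$ to $\nu$ can be concatenated into a flow from $\mu$ to $\nu$.

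Given a matched pair at distance $r$, we number the layers so that $S$ lies in layer $0$ and $T$ lies in layer $r$. For a set of edges $F$, let $F_k$ be the set of edges of $F$ that leave layer $k$. Complementing all points reverses the edges, so every statement below has a mirror image with the roles of $S$ and $T$ exchanged.

\begin{lemma}[Boundary Lemma]\label{lem:boundary}
Let $(S,T)$ be a matched pair at distance $r\geq2$, and let $\lambda>0$. Suppose there is a flow from $\one_S$ to $\one_T$ with vertex loads at most $1$ and edge loads at most $\lambda$. If $(C,F)$ is an $(S,T)$-cut with $C\cap(S\cup T)=\emptyset$ and $|C|+\lambda|F|=|S|$, then $|F_0|+|F_{r-1}|\geq2|S|$.
\end{lemma}

\begin{lemma}[One-Step Lemma]\label{lem:step}
Let $\mu,\nu\leq1$ be supported on layers $0$ and $r\geq2$, respectively, with $\mu\preceq\nu$. Then there exist $\mu'\leq1$ supported on layer $1$ with $\mu'\preceq\nu$, and a flow from $\mu$ to $\mu'$ with edge loads at most $1/r$.
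\end{lemma}

\begin{lemma}[Approximate Routing Lemma]\label{lem:approx}
Let $\delta_r=Mr^{-1/4}\ln^{3/4}r$, where $M$ is a sufficiently large absolute constant. Every matched pair $(S,T)$ at distance $r\geq2$ has a flow on paths from $S$ to $T$ of value at least $(1-\delta_r)|S|$, with vertex loads at most $1$ and edge loads at most $1/r$.
\end{lemma}

We also need the following consequence of the integrality of the bipartite matching polytope.

\begin{fact}\label{fact:frac}
If $\mu,\nu\leq1$ are supported on two layers at distance $r$ and $\mu\preceq\nu$, then $(\mu,\nu)$ is a convex combination of $(0,0)$ and pairs $(\one_S,\one_T)$, where each $(S,T)$ is a matched pair in these layers.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Let $Y_r=\delta_rr^2$, which increases with $r$. We prove by induction that $R_r\geq(r+1)/2$ and $r-R_r\leq\sqrt{Y_r}$. Both hold for $r=1$, since $R_1=1$. Let $r\geq2$ and $R'=R_{r-1}$. Fix $d\geq r$, and let $R\in[1,r]$ be the largest number for which \eqref{eq:cut} holds in dimension $d$ at distance $r$. It suffices to prove both bounds for $R$.

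There are finitely many matched pairs and cuts in dimension $d$. Cuts with $F=\emptyset$ satisfy \eqref{eq:cut} for every $R$, by Theorem~\ref{thm:lr}. Hence some matched pair $(S,T)$ has a cut with
\[
F\neq\emptyset\qquad\text{and}\qquad|C|+|F|/R=|S|.
\]
Choose one that minimizes $|S|$. Then $C$ contains no terminal. Otherwise, we could delete this terminal from $C$, and delete it and its partner from the matched pair. This preserves the cut property and the equality, and the new $S$ is nonempty because $F\ne\emptyset$.

By the max-flow min-cut theorem and the definition of $R$, there is a flow from $\one_S$ to $\one_T$ with vertex loads at most $1$ and edge loads at most $1/R$. Thus Lemma~\ref{lem:boundary} applies, and by symmetry we may assume that $|F_0|\geq|S|$.

Next, apply Lemma~\ref{lem:step} to $(\one_S,\one_T)$ to obtain $\mu'$. By Fact~\ref{fact:frac} and the max-flow min-cut theorem, there is a flow from $\mu'$ to $\one_T$ with vertex loads at most $1$ and edge loads at most $1/R'$. The concatenation of the two flows has value $|S|$ and vertex loads at most $1$. Therefore,
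\begin{align}
\frac{|F|}{R}=|S|-|C|&\leq\frac{|F_0|}{r}+\frac{|F|-|F_0|}{R'}\label{eq:peel1}\\
&\leq\frac{|F|}{R'}-|S|\Big(\frac1{R'}-\frac1r\Big).\label{eq:peel2}
\end{align}
Here \eqref{eq:peel1} holds because every path of the concatenated flow meets the cut, and \eqref{eq:peel2} uses $|F_0|\geq|S|$ and $R'<r$. Let $\eta=|F|/(R|S|)\in(0,1]$ be the share of the edges in the capacity of the cut. Rearranging gives
\begin{equation}\label{eq:rec}
R\geq R'+\frac{1}{\eta}\Big(1-\frac{R'}{r}\Big).
\end{equation}
Since $\eta\leq1$ and $R'\geq r/2$, we get $R\geq(1-1/r)R'+1\geq(r+1)/2$. This is the first bound.

For the second bound, let $D=r-R$ and $D'=r-1-R'$. By Lemma~\ref{lem:approx},
\[
(1-\delta_r)|S|\leq|C|+|F|/r=(1-\eta D/r)|S|,
\]
so $1/\eta\geq D/(\delta_rr)$. Substituting into \eqref{eq:rec} yields $D\leq(D'+1)(1-D/Y_r)$. By induction, $D'\leq\sqrt{Y_r}$, and hence
\[
D\leq\frac{(D'+1)Y_r}{Y_r+D'+1}\leq\frac{(\sqrt{Y_r}+1)Y_r}{Y_r+\sqrt{Y_r}+1}\leq\sqrt{Y_r}=\sqrt M\,r^{7/8}\ln^{3/8}r.\qedhere
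\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=\lfloor R_r\rfloor$. By Theorem~\ref{thm:cut}, it suffices to find $q$ edge-disjoint LR solutions. Give each vertex capacity $q$ and each edge capacity $1$. Every cut has capacity $q|C|+|F|\geq q|S|$. So there is an integral flow $J$ consisting of $q|S|$ edge-disjoint paths from $S$ to $T$. Every vertex has load at most $q$, and every terminal has load exactly $q$.

Form a bipartite multigraph with a left copy of each vertex of $S$, a right copy of each vertex of $T$, and both a left and a right copy of each vertex in layers $1,\dots,r-1$. For each edge $(x,y)$ used by $J$, join the left copy of $x$ to the right copy of $y$. For each vertex $x$ with two copies, join them by $q-J(x)$ parallel edges. This multigraph is $q$-regular, so it splits into $q$ perfect matchings.

In each matching, the hypercube edges leave every vertex of $S$ once and enter every vertex of $T$ once. Every other vertex is either untouched, or entered once and left once. These edges therefore form an LR solution, and different matchings use different edges.
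\end{proof}

\section{Coupling Decomposition: Proof of Theorem~\ref{thm:decomp}}\label{sec:decomp}

The proof is by induction on $d$. For $d=0$, there is at most one pair and all products are empty, so the statement holds. Now let $d\geq1$. In Section~\ref{sec:rematch}, we choose an extremal coupling for the first coordinate. In Section~\ref{sec:thresholds}, we combine it with the inductive hypothesis. We write $\bar x$ for $x$ with its first coordinate removed.

\subsection{An Extremal Coupling and Its Rematching Property}\label{sec:rematch}

The \emph{type} of a pair $s\preceq t$ is $s_1t_1\in\{00,01,11\}$. We say that the pair \emph{covers} a point $\bar x\in\{0,1\}^{d-1}$ if $\bar s\preceq\bar x\preceq\bar t$.

\begin{definition}[Balanced Coupling]
Consider a monotone coupling of $\mu$ and $\nu$. For $s$ with $\mu(s)>0$, let $\alpha(s)$ be the fraction of $\mu(s)$ that lies in pairs of type $01$. For $t$ with $\nu(t)>0$, let $\beta(t)$ be the fraction of $\nu(t)$ that lies in pairs of type $01$. The coupling is \emph{balanced} if it minimizes $\sum_s\mu(s)\alpha(s)^2+\sum_t\nu(t)\beta(t)^2$ among all monotone couplings of $\mu$ and $\nu$.
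\end{definition}

A balanced coupling exists by compactness.

\begin{claim}[Fractional Rematching]\label{clm:rematch}
Let $(s,t)$ and $(s',t')$ be pairs of a balanced coupling that cover a common point, where $(s',t')$ has type $01$. If $(s,t)$ has type $00$, then $\alpha(s)\geq\alpha(s')$. If $(s,t)$ has type $11$, then $\beta(t)\geq\beta(t')$.
\end{claim}

\begin{proof}
In both cases, $s\preceq t'$ and $s'\preceq t$. So we can remove a small mass $\eps$ from each of $(s,t)$ and $(s',t')$, and add it to each of $(s,t')$ and $(s',t)$.

If $(s,t)$ has type $00$, then $(s,t')$ has type $01$ and $(s',t)$ has type $00$. The move leaves $\beta$ unchanged, adds $\eps$ to $\mu(s)\alpha(s)$, and subtracts $\eps$ from $\mu(s')\alpha(s')$. The derivative of the objective at $\eps=0$ is $2(\alpha(s)-\alpha(s'))$, and it must be nonnegative.

If $(s,t)$ has type $11$, then $(s,t')$ has type $11$ and $(s',t)$ has type $01$. Now $\alpha$ is unchanged, and the derivative is $2(\beta(t)-\beta(t'))$.
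\end{proof}

\subsection{Sharing Capacity by Thresholds}\label{sec:thresholds}

Take a balanced coupling and split it by type. Removing the first coordinate gives three monotone couplings on $\{0,1\}^{d-1}$. Replace each of them by the coupling that the inductive hypothesis provides for the same marginals, and restore the first coordinate. Call the result $\pi$. The functions $\alpha$ and $\beta$ have not changed, so $\pi$ is balanced too.

For $j\geq2$, each pair of $\pi$ inherits $a_j$ and $c_j$ from the induction. We set
\[
(a_1,c_1)=\begin{cases}
(1-\alpha(s),\,1)&\text{for type }00,\\
(\alpha(s),\,\beta(t))&\text{for type }01,\\
(1,\,1-\beta(t))&\text{for type }11.
\end{cases}
\]
The part of the coupling that contains $(s,t)$ has marginals $a_1\mu(s)$ at $s$ and $c_1\nu(t)$ at $t$. Thus $a_1,c_1>0$, and item~1 follows by induction.

For item~2, fix $\tau$ and $x$. Only pairs that cover $\bar x$ contribute. By induction, the sum of $\prod_{j\geq2}g_j^{s,t}(\tau,x)$ over the pairs of any one type is at most $1$.

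Suppose $x_1=0$. Define the threshold $\alpha^*$ to be the maximum of $\alpha(s)$ over the pairs of type $01$ that cover $\bar x$, or $0$ if there are none. For a pair that covers $\bar x$, Claim~\ref{clm:rematch} gives
\[
g_1^{s,t}(\tau,x)=\begin{cases}
1-(1-\tau)\alpha(s)\leq1-(1-\tau)\alpha^*&\text{for type }00,\\
(1-\tau)\alpha(s)\leq(1-\tau)\alpha^*&\text{for type }01,\\
0&\text{for type }11.
\end{cases}
\]
The three bounds add up to $1$, which proves item~2 in this case. If $x_1=1$, define $\beta^*$ in the same way from the values $\beta(t)$. The three bounds are then $0$, $\tau\beta^*$, and $1-\tau\beta^*$, and they again add up to $1$.

For $i=1$, item~3 is item~2 of the inductive hypothesis for type $01$. For $i\geq2$, a pair with $i\in t\setminus s$ contributes only if it covers $\bar x$. So the same bounds on $g_1^{s,t}$ apply, and we combine them with item~3 of the inductive hypothesis. This proves Theorem~\ref{thm:decomp}.\qed

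\section{Tight Cuts: Proof of Lemma~\ref{lem:boundary}}\label{sec:boundary}

Let $J$ be the flow in the statement. We first describe how $J$ crosses the cut, and then evaluate a telescoping sum along its paths.

Let $\cH$ be the \emph{sweeping graph} of $(S,T)$ \cite{BKR24}, that is, the union of all paths from $S$ to $T$. Its vertices are the points that lie above a point of $S$ and below a point of $T$. Consequently, $\cH$ is an induced subgraph of the hypercube, and it is \emph{convex}: if $x\preceq y\preceq z$ and $x,z\in V(\cH)$, then $y\in V(\cH)$.

Every path of $J$ meets the cut, and the value of $J$ equals the capacity $|C|+\lambda|F|$. It follows that every path of positive weight contains exactly one element of $C\cup F$, that every vertex of $C$ has load $1$, and that every edge of $F$ has load $\lambda$.

Let $A$ be the set of vertices of $\cH$ that can be reached from $S$ by a path avoiding $C\cup F$. Let $B=V(\cH)\setminus(A\cup C)$. Then $S\subseteq A$ and $T\subseteq B$, and the following hold.
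\begin{enumerate}
\item[(a)] Every edge from $A$ to $B$ belongs to $F$, and so has the largest possible load $\lambda$.
\item[(b)] Every path of positive weight consists of vertices of $A$, then at most one vertex of $C$, and then vertices of $B$.
\end{enumerate}
For (b), note that the vertices after the unique cut element reach $T$ while avoiding the cut. They therefore lie in neither $A$ nor $C$.

An edge of $\cH$ \emph{leaves} a set $W$ if its tail is in $W$ and its head is not. Let $\theta_{W,j}(x)$ be $1$ if $x$ is the tail of an edge of $\cH$ in direction $j$ that leaves $W$, be $-1$ if $x$ is the head of such an edge, and be $0$ otherwise. Define
\[
\Tin=\sum_{j\in[d]}\theta_{A\cup C,j}\qquad\text{and}\qquad\Tout=\sum_{j\in[d]}\theta_{A,j}.
\]
Telescoping along each path and summing with the weights of $J$, we obtain
\begin{equation}\label{eq:telescope}
\sum_{s\in S}\Tin(s)-\sum_{t\in T}\Tout(t)
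=\sum_xJ(x)\big(\Tin(x)-\Tout(x)\big)+\sum_{(x,y)}J(x,y)\big(\Tout(x)-\Tin(y)\big).
\end{equation}
The left-hand side counts the edges from $S$ to $B$ and the edges from $A$ to $T$. By (a), it is at most $|F_0|+|F_{r-1}|$. So the lemma follows from the next two claims.

\begin{claim}
The sum over vertices on the right-hand side of \eqref{eq:telescope} is nonnegative.
\end{claim}

\begin{proof}
Let $\Xi=\Tin-\Tout$. Each $\theta_{W,j}$ sums to zero over $V(\cH)$, so the sum in question equals $\sum_{x\in V(\cH)}(J(x)-1)\Xi(x)$. The terms with $x\in C$ vanish. For $x\in A$, the value $-\Xi(x)$ is the number of edges from $x$ to $C$. For $x\in B$, it is the number of edges from $C$ to $x$. Since $J(x)\leq1$, all terms are nonnegative.
\end{proof}

\begin{claim}
The sum over edges on the right-hand side of \eqref{eq:telescope} is at least $2|S|$.
\end{claim}

\begin{proof}
Expand the sum into the terms $J(x,y)(\theta_{A,j}(x)-\theta_{A\cup C,j}(y))$, one for each edge and each $j$.

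If $(x,y)$ has direction $j$, then the factor in parentheses counts how many of the two sets $A$ and $A\cup C$ the edge leaves. By (b), each path leaves each of these sets exactly once. So these terms add up to $2|S|$.

Group the remaining terms for a given $j$ into pairs of parallel edges $(x,y)$ and $(x',y')$, where $j\notin y$, $x'=x+j$, and $y'=y+j$. Let $P=\theta_{A,j}(x)$ and $Q=\theta_{A\cup C,j}(y)$, so that $P,Q\in\{0,1\}$. The two edges contribute
\[
(P-Q)\big(J(x,y)-J(x',y')\big).
\]
This can be negative only in one of the following two cases.
\begin{enumerate}
\item $P=1$, $Q=0$, and $J(x',y')>0$. Then $x\in A$ and $x'\notin A$, so $y'\in B$ by (b). By convexity, $y\in V(\cH)$, and $Q=0$ forces $y\in B$. By (a), $J(x,y)=\lambda\geq J(x',y')$.
\item $P=0$, $Q=1$, and $J(x,y)>0$. Then $y\in A\cup C$ and $y'\in B$, so $x\in A$ by (b). By convexity, $x'\in V(\cH)$, and $P=0$ forces $x'\in A$. By (a), $J(x',y')=\lambda\geq J(x,y)$.
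\end{enumerate}
The contribution is nonnegative in both cases.
\end{proof}

\section{Removing One Layer: Proof of Lemma~\ref{lem:step}}\label{sec:step}

The main work in this section is the following special case of the conjectured cut inequality, in which the whole cut lies between layers $0$ and $1$.

\begin{lemma}\label{lem:shadow}
Let $(S,T)$ be a matched pair at distance $r$, and let $V_1$ be the set of vertices of its sweeping graph in layer $1$. For $y\in V_1$, let $\deg(y)=|\{s\in S:s\preceq y\}|$. Then
\[
\sum_{y\in V_1}\min\Big\{1,\frac{\deg(y)}{r}\Big\}\geq|S|.
\]
\end{lemma}

\subsection{Letting Each Sink Choose a Source}

Let $E_1,\dots,E_d$ be independent exponential random variables with rate $1$. Given positive weights $(w_s)_{s\in S}$, each $t\in T$ \emph{chooses} the point $s\in S$ with $s\preceq t$ that maximizes $w_s/\prod_{i\in t\setminus s}E_i$. The choice is unique with probability $1$.

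\begin{claim}\label{clm:weights}
For every $\eps>0$, there are weights such that $\sum_{t\in T}\Pr[t\text{ chooses }s]\geq1-\eps$ for all $s\in S$.
\end{claim}

\begin{proof}
Write $w_s=e^{u_s}$, and define
\[
\Phi(u)=\sum_{t\in T}\EX\Big[\max_{s\in S:\,s\preceq t}\Big(u_s-\sum_{i\in t\setminus s}\ln E_i\Big)\Big]-\sum_{s\in S}u_s.
\]
By dominated convergence, $\Phi$ is differentiable, with $\partial\Phi/\partial u_s=\sum_t\Pr[t\text{ chooses }s]-1$. Replacing each maximum by its term for $s=\phi^{-1}(t)$ shows that $\Phi$ is bounded below. Thus $\Phi(u)+\eps\sqrt{1+\|u\|_2^2}$ has a minimizer, and at this point $\|\nabla\Phi\|_2\leq\eps$.
\end{proof}

Fix $\eps\in(0,1)$ and such weights. For $s\in S$ and $y\in V_1$ with $s\preceq y$, let
\[
b(s,y)=\frac{w_s}{\sum_{s'\in S:\,s'\preceq y}w_{s'}}.
\]

\begin{claim}\label{clm:choice}
Let $s\in S$ and $t\in T$ with $s\preceq t$, and let $N\subseteq t\setminus s$ have size $n\geq1$. Then
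\[
\Pr[t\text{ chooses }s]\leq n!\prod_{i\in N}b(s,s+i).
\]
\end{claim}

\begin{proof}
For $i\in N$, let $Z_i$ be the minimum of $w_sE_j/w_{s+i-j}$ over all $j\in s$ with $s+i-j\in S$. It is exponential with rate $\kappa_i=1/b(s,s+i)-1$, where $Z_i=\infty$ if $\kappa_i=0$. Hence
\[
\EX\big[(1-e^{-Z_i})^n\big]=\frac{n!}{(\kappa_i+1)\cdots(\kappa_i+n)}\leq n!\,b(s,s+i)^n.
\]
All the points $s+i-j$ lie below $t$. If $t$ chooses $s$, then comparing $s$ with them shows that $E_i\leq Z_i$ for all $i\in N$. The variables $Z_i$ depend only on $(E_j)_{j\in s}$, and $N$ is disjoint from $s$. By independence and H\"older's inequality,
\[
\Pr[t\text{ chooses }s]\leq\EX\prod_{i\in N}(1-e^{-Z_i})\leq\prod_{i\in N}\Big(\EX\big[(1-e^{-Z_i})^n\big]\Big)^{1/n}\leq n!\prod_{i\in N}b(s,s+i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
Fix $s\in S$, and let $\sigma(s)=\sum_{y\in V_1:\,s\preceq y}\min\{b(s,y),1/r\}$. We show that $\sigma(s)\geq1-\eps$.

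Call a direction $i$ with $s+i\in V_1$ \emph{heavy} if $b(s,s+i)>1/r$, and \emph{light} otherwise. Let $p$ be the number of heavy directions, and let $\gamma$ be the sum of $b(s,s+i)$ over the light ones. Then $\sigma(s)=\gamma+p/r$, so we may assume that $p<r$.

For each $t\in T$ above $s$, apply Claim~\ref{clm:choice} with $N$ equal to the set of light directions in $t\setminus s$. The sum of $n!\prod_{i\in N}b(s,s+i)$ over all sets $N$ of $n$ light directions is at most $\gamma^n$. Grouping the points $t$ by their number $k$ of heavy directions, we get
\[
1-\eps\leq\sum_{k=0}^p\binom pk\gamma^{r-k}\leq\sum_{k=0}^r\binom rk\Big(\frac pr\Big)^k\gamma^{r-k}=\sigma(s)^r.
\]
The second inequality uses $\frac{p-i}{r-i}\leq\frac pr$ for $0\leq i<p$. Thus $\sigma(s)\geq1-\eps$.

Finally, for each $y\in V_1$, the values $b(s,y)$ add up to $1$. So $y$ contributes at most $\min\{1,\deg(y)/r\}$ to $\sum_s\sigma(s)$. Letting $\eps\to0$ proves the lemma.
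\end{proof}

\subsection{From the Cut Bound to a Flow}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
By Fact~\ref{fact:frac}, we may assume that $(\mu,\nu)=(\one_S,\one_T)$ for a matched pair $(S,T)$. Consider a network on $S\cup V_1\cup T$ with unit vertex capacities. The hypercube edges from $S$ to $V_1$ have capacity $1/r$. There is also an arc of infinite capacity from $y\in V_1$ to $t\in T$ whenever $y\preceq t$. A flow of value $|S|$ in this network gives the lemma, with $\mu'$ equal to its load on $V_1$.

Consider a cut of finite capacity that contains $n$ terminals. The pairs $(s,\phi(s))$ with neither endpoint in the cut form sets $S',T'$ with $|S'|\geq|S|-n$. Let $y$ be a vertex in layer $1$ of the sweeping graph of $(S',T')$. The cut must contain either $y$ or all edges from $S'$ to $y$. By Lemma~\ref{lem:shadow}, its capacity is at least $n+|S'|\geq|S|$.
\end{proof}

\section{Routing Almost All of the Demand: Proof of Lemma~\ref{lem:approx}}\label{sec:approx}

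By increasing $M$, we may assume that $r$ is sufficiently large. Set
\[
m=\big\lceil(r\ln r)^{3/4}\big\rceil\qquad\text{and}\qquad\Delta=\sqrt{r\ln r}.
\]
We route $m$ units from each source and rescale at the end. In Section~\ref{sec:spread}, we spread the sources and the sinks over $m$ layers each. In Section~\ref{sec:paths}, we use Theorem~\ref{thm:decomp} to move the first band of layers to the second during the time interval $[0,1]$. The band passes a given layer in time about $m/r$, and this gives the load bounds in Section~\ref{sec:loads}. Section~\ref{sec:together} assembles the flow.

\subsection{Spreading the Terminals}\label{sec:spread}

Starting from $\mu_0=\one_S$, apply Lemma~\ref{lem:step} $m$ times. Then, starting from $\nu_0=\one_T$, apply its mirror image $m$ times. We obtain
\[
\mu_0\preceq\mu_1\preceq\dots\preceq\mu_m\preceq\nu_m\preceq\dots\preceq\nu_1\preceq\nu_0,
\]
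where $\mu_k\leq1$ is supported on layer $k$ and $\nu_k\leq1$ is supported on layer $r-k$. Each of the $2m$ steps comes with a flow whose edge loads are at most $1/(r-2m)$.

Let $\mu=\sum_{k=1}^m\mu_k$ and $\nu=\sum_{k=1}^m\nu_k$. Then $\mu,\nu\leq1$ and $\mu\preceq\nu$. Adding up the flows from $\mu_0$ to $\mu_k$ for $k\in[m]$ gives the \emph{initial flow}, from $m\one_S$ to $\mu$. The \emph{final flow}, from $\nu$ to $m\one_T$, is defined symmetrically. Let
\[
h_k=\max\{m-k,0\}+\max\{k-r+m,0\}.
\]
The initial and final flows together place
\begin{equation}\label{eq:ends}
\text{at most $h_k+1$ on a vertex in layer $k$, and at most $\frac{h_k+1}{r-2m}$ on an edge leaving layer $k$.}
\end{equation}

\subsection{Random Paths from the Coupling Decomposition}\label{sec:paths}

Apply Theorem~\ref{thm:decomp} to $\mu$ and $\nu$, and fix a pair $(s,t)$ of $\pi$. The following objects depend on the pair, but we omit this from the notation. Let $\ell=|t\setminus s|\leq r$, and let $z_j(\tau)=(1-\tau)a_j+\tau c_j$ for $j\in[d]$. For each $j\in t\setminus s$, choose independently a time $\xi_j\in(0,1)$ with
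\[
\Pr[\xi_j\leq\tau]=p_j(\tau):=\frac{\tau c_j}{z_j(\tau)}.
\qquad\text{Note that}\quad p_j'=\frac{a_jc_j}{z_j^2}=\frac{p_j(1-p_j)}{\tau(1-\tau)}.
\]
Let $X_\tau=s\cup\{j:\xi_j\leq\tau\}$. With probability $1$, this process traces a path from $s$ to $t$. The \emph{middle flow} sends $\pi(s,t)$ units along this random path, for every pair. It is a flow from $\mu$ to $\nu$.

For an edge $e$, let $q_e(\tau)$ be the probability density of traversing $e$ at time $\tau$. Finally, define
\[
\Gamma(\tau)=\prod_{j\in t\setminus s}\frac{z_j(\tau)}{a_j^{1-\tau}c_j^{\tau}}.
\]
By the weighted AM--GM inequality, $\Gamma(\tau)\geq1$.

\begin{claim}[Bounds at a Fixed Time]\label{clm:time}
For every $\tau\in(0,1)$, vertex $x$, and edge $e$,
\[
\sum_{(s,t)}\pi(s,t)\,\Gamma(\tau)\Pr[X_\tau=x]\leq1\qquad\text{and}\qquad\sum_{(s,t)}\pi(s,t)\,\Gamma(\tau)\,q_e(\tau)\leq1.
\]
\end{claim}

\begin{proof}
We use item~1 of Theorem~\ref{thm:decomp}, the bounds $\mu,\nu\leq1$, and AM--GM on the coordinates outside $t\setminus s$ to get
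\[
\pi(s,t)\,\Gamma(\tau)\leq\Gamma(\tau)\prod_{j\in[d]}a_j^{1-\tau}c_j^\tau\leq\prod_{j\in[d]}z_j(\tau).
\]
For every $j\in[d]$, the $j$th coordinate of $X_\tau$ equals $x_j$ with probability $g_j/z_j$, where $g_j=g_j^{s,t}(\tau,x)$. Thus $\Pr[X_\tau=x]\prod_jz_j=\prod_jg_j$, and item~2 gives the first bound.

Now let $e=(x,x+i)$. Only pairs with $i\in t\setminus s$ use $e$. For these pairs,
\[
q_e(\tau)\prod_jz_j=p_i'\,z_i\prod_{j\neq i}g_j=\frac{a_ic_i}{z_i}\prod_{j\neq i}g_j\leq\prod_{j\neq i}g_j,
\]
since $a_ic_i\leq\min\{a_i,c_i\}\leq z_i$. Item~3 gives the second bound.
\end{proof}

Call a run of the process \emph{good} if $|X_\tau\setminus s|$ is within $\Delta$ of its mean $\sum_jp_j(\tau)$ for all $\tau\in[0,1]$. Both quantities are nondecreasing, and the mean is continuous. So a run is good if the deviation is at most $\Delta-1$ at the $\ell+1$ times when the mean is an integer. By Hoeffding's inequality,
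\begin{equation}\label{eq:good}
\Pr[\text{the run is not good}]\leq2(r+1)e^{-2(\Delta-1)^2/r}=O(1/r).
\end{equation}

The next claim says that a good run can be far off schedule only when $\Gamma$ is large. Define the time window
\[
W_k=\{\tau\in[0,1]:\ k-m-2\Delta\leq\tau(r-m)\leq k+2\Delta\}.
\]
The interval $[k-m,k]\cap[0,r-m]$ has length $m-h_k$. Hence the length of the window satisfies
\begin{equation}\label{eq:window}
|W_k|\leq\frac{m-h_k+4\Delta}{r-m}.
\end{equation}

\begin{claim}[Schedule]\label{clm:schedule}
Suppose $\tau\in(0,1)$ and $\Gamma(\tau)\leq r^2$. Then $\sum_{j\in t\setminus s}|p_j(\tau)-\tau|\leq\Delta$. Moreover, if a good run enters or leaves a vertex $x$ in layer $k$ at time $\tau$, then $\big||x\setminus s|-\tau\ell\big|\leq2\Delta$ and $\tau\in W_k$.
\end{claim}

\begin{proof}
We have $\tau/p_j=z_j/c_j$ and $(1-\tau)/(1-p_j)=z_j/a_j$. By Pinsker's inequality,
\[
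2\ln r\geq\ln\Gamma(\tau)=\sum_{j\in t\setminus s}\Big(\tau\ln\frac\tau{p_j}+(1-\tau)\ln\frac{1-\tau}{1-p_j}\Big)\geq2\sum_{j\in t\setminus s}(p_j-\tau)^2.
\]
The first statement follows by Cauchy--Schwarz. The bound in the definition of a good run also holds for left limits, so $|x\setminus s|$ is within $2\Delta$ of $\tau\ell$.

Let $k_0\in[0,m]$ and $k_1\in[r-m,r]$ be the layers of $s$ and $t$. Then $k$ is within $2\Delta$ of $k_0+\tau\ell=(1-\tau)k_0+\tau k_1$. This number lies between $\tau(r-m)$ and $\tau(r-m)+m$, so $\tau\in W_k$.
\end{proof}

\subsection{Bounding the Loads}\label{sec:loads}

\begin{claim}[Edge Loads]\label{clm:edges}
The good runs place a load of at most $|W_k|+r^{-2}$ on each edge leaving layer $k$.
\end{claim}

\begin{proof}
By Claim~\ref{clm:time}, the edge is traversed at a total rate of at most $1$ at every time. At times outside $W_k$, Claim~\ref{clm:schedule} shows that good runs traverse it only for pairs with $\Gamma(\tau)>r^2$. By Claim~\ref{clm:time} again, the total rate of these pairs is at most $r^{-2}$. Now integrate over $\tau$.
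\end{proof}

For vertices, we must convert the bound on occupancy into a bound on visits. The process enters a vertex $x\in[s,t]$ at time $\tau$ with probability density
\begin{equation}\label{eq:entry}
\Pr[X_\tau=x]\sum_{i\in x\setminus s}\frac{p_i'}{p_i}=\Pr[X_\tau=x]\cdot\frac{\sum_{i\in x\setminus s}(1-p_i)}{\tau(1-\tau)}.
\end{equation}
This is useful only away from the endpoints of $[0,1]$, so we treat these first. Let $\tau_1=r^{-2}$.

\begin{claim}[Early and Late Visits]\label{clm:early}
In the middle flow, the runs that enter a given vertex $x$ during $(0,\tau_1)$ have total weight at most $2$. The same holds for the runs that leave $x$ during $(1-\tau_1,1)$.
\end{claim}

\begin{proof}
Fix a pair with $x\in[s,t]$ and $n=|x\setminus s|\geq1$. Let $\lambda_j=c_j/a_j$, $\Lambda_x=\prod_{j\in x\setminus s}\lambda_j$, and $\Lambda=\prod_{j\in t\setminus s}\lambda_j$. Substitute $v=\tau/(1-\tau)$, so that $dv/v=d\tau/(\tau(1-\tau))$, and let $v_1=\tau_1/(1-\tau_1)$. Since $1+u\geq u^{\tau_1}$ for all $u>0$,
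\[
\Pr[X_\tau=x]=\frac{v^n\Lambda_x}{\prod_{j\in t\setminus s}(1+v\lambda_j)}\leq v^{n-\ell\tau_1}\Lambda_x\Lambda^{-\tau_1}.
\]
By \eqref{eq:entry}, the probability of entering $x$ before time $\tau_1$ is at most
\[
\int_0^{v_1}n\,v^{n-\ell\tau_1}\Lambda_x\Lambda^{-\tau_1}\,\frac{dv}{v}=\frac{n}{n-\ell\tau_1}\,v_1^{n-\ell\tau_1}\Lambda_x\Lambda^{-\tau_1}.
\]
On the other hand, $\Gamma(\tau_1)\Pr[X_{\tau_1}=x]=(1-\tau_1)^\ell\,v_1^n\Lambda_x\Lambda^{-\tau_1}$. Since $\ell\tau_1\leq1/r$ and $v_1\geq r^{-2}$, the ratio of the former quantity to the latter is at most
\[
(1-1/r)^{-1}\,r^{2/r}\,(1-r^{-2})^{-r}\leq2.
\]
The first statement now follows from Claim~\ref{clm:time} at time $\tau_1$.

Reversing time exchanges $s$ with $t$ and $a_j$ with $c_j$. So the same calculation bounds the probability of leaving $x$ after time $1-\tau_1$ by $2\,\Gamma(1-\tau_1)\Pr[X_{1-\tau_1}=x]$. This gives the second statement.
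\end{proof}

\begin{claim}[Vertex Loads]\label{clm:vertices}
The good runs place a load of at most $r|W_k|+O(\Delta\ln r)$ on each vertex $x$ in layer $k$.
\end{claim}

\begin{proof}
The runs that start or end at $x$ have weight at most $\mu(x)+\nu(x)\leq2$. The runs covered by Claim~\ref{clm:early} have weight at most $4$. Every other run through $x$ enters it at a time $\tau\in[\tau_1,1-\tau_1]$. Fix such a time.

By \eqref{eq:entry} and Claim~\ref{clm:time}, the pairs with $\Gamma(\tau)>r^2$ enter $x$ at a total rate of at most $1/(r\tau(1-\tau))$.

Now consider a pair with $\Gamma(\tau)\leq r^2$ for which some good run enters $x$ at time $\tau$. By Claim~\ref{clm:schedule}, we have $\tau\in W_k$ and
\[
\sum_{i\in x\setminus s}(1-p_i)\leq(1-\tau)|x\setminus s|+\Delta\leq\tau(1-\tau)r+3\Delta.
\]
By \eqref{eq:entry}, Claim~\ref{clm:time}, and $\Gamma\geq1$, the good runs of such pairs enter $x$ at a total rate of at most $r\cdot\one[\tau\in W_k]+3\Delta/(\tau(1-\tau))$.

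The claim follows by integrating, since $\int_{\tau_1}^{1-\tau_1}\frac{d\tau}{\tau(1-\tau)}\leq4\ln r$.
\end{proof}

\subsection{Assembling the Flow}\label{sec:together}

Concatenate the initial, middle, and final flows, and discard the part that comes from runs that are not good. By \eqref{eq:good}, what remains is a flow on paths from $S$ to $T$ of value at least $(1-O(1/r))\,m|S|$.

By \eqref{eq:ends}, \eqref{eq:window}, and Claim~\ref{clm:edges}, the load of an edge leaving layer $k$ is at most
\[
\frac{h_k+1}{r-2m}+\frac{m-h_k+4\Delta}{r-m}+\frac1{r^2}\leq\frac mr\Big(1+O\Big(\frac mr+\frac\Delta m\Big)\Big).
\]
Similarly, by Claim~\ref{clm:vertices}, the load of a vertex in layer $k$ is at most
\[
h_k+1+\frac{r(m-h_k+4\Delta)}{r-m}+O(\Delta\ln r)\leq m\Big(1+O\Big(\frac mr+\frac{\Delta\ln r}m\Big)\Big).
\]
Both $m/r$ and $(\Delta\ln r)/m$ are $O(r^{-1/4}\ln^{3/4}r)$. Dividing the flow by $m(1+O(r^{-1/4}\ln^{3/4}r))$ proves Lemma~\ref{lem:approx}.\qed

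\section{Our Counterexample to the Routing Conjecture}\label{sec:counter}

We conclude with the proof of Theorem~\ref{thm:counter}. The set $X$ agrees with the half-cube $\{x_1=0\}$ except far from the middle layers. The exceptional points are numerous enough to raise the separation distance, but a small vertex cut blocks the extra flow that they could send.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $n$ be sufficiently large in terms of $r_0$, $U$, and $\eps$. For an integer $K$ with $n/2<K\leq n$, let $\psi(K)=2K\binom nK/2^n$. The first value $\psi(\lfloor n/2\rfloor+1)$ is $\Theta(\sqrt n)$, and $\psi(K)=o(1)$ uniformly for $K\geq2n/3$. For $K\leq2n/3$, we have $\psi(K+1)/\psi(K)=(n-K)/K\geq1/2$. Thus the largest $K$ with $\psi(K)\geq r_0$ satisfies $\psi(K)\leq2r_0$. Fix this $K$, let $d=n+1$, and define
\[
X=\{(0,x):|x|<K\}\ \cup\ \{(1,x):|x|\leq n-K\},
\]
where $x$ ranges over $\{0,1\}^n$.

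We first match $X$ perfectly to its complement. If $n-K<|x|<K$, match $(0,x)$ to $(1,x)$. Let $F$ be the set of these edges. For each $k\geq K$, the containment graph between the sets of size $n-k$ and the sets of size $k$ is regular and bipartite, so it has a perfect matching. Use this matching in both halves of the cube. Every point is now matched, and so $\vol(X)=2^n$.

Every largest matching covers all the points. Hence all largest matchings have the same total distance, namely
\[
|F|+2\sum_{k\geq K}(2k-n)\binom nk=|F|+2K\binom nK=|F|+\psi(K)2^n.
\]
Here we used the identity $(2k-n)\binom nk=k\binom nk-(k+1)\binom n{k+1}$. Since $|F|\leq2^n$, the separation distance lies in $[r_0,2r_0+1]$.

Finally, let $C=\{(0,x):|x|=K\}\cup\{(1,x):|x|=n-K\}$. Every edge from $X$ to its complement either belongs to $F$ or has an endpoint in $C$. Also, $|C|=2\binom nK=\psi(K)2^n/K\leq4r_02^n/n$. So the maximum flow is at most
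\[
|F|+U|C|\leq\Big(1+\frac{4r_0U}{n}\Big)2^n\leq(1+\eps)\vol(X).\qedhere
\]
\end{proof}

\end{document}
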